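\documentclass{epl}
\usepackage{amsmath,amssymb}
\title{Period, strength and decay of quantum echoes in a weakly developed Smale horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Period, strength and decay of quantum echoes}
\pacs{05.45.Mt}{Semiclassical chaos (``quantum chaos'')}
\pacs{03.65.Nk}{Scattering theory}

\begin{document}

\maketitle

\begin{abstract}
We solve the wave packet dynamics of the kicked well in which scattering echoes were first found numerically, in the limit of a weakly developed horseshoe whose tendrils have an area comparable to $\hbar$. We prove that the scattered wave converges in norm to a sum of copies of the incoming pulse, with explicit delays and strengths. The sum contains strictly periodic trains of echoes that decay exactly exponentially. Their period is set by $\hbar$ and the incoming energy, and we obtain its relation to the development stage $\alpha=2^{-n}$. We also prove that the rotation period on the surface of the island is asymptotically at most $2n/3$, so that the relation $T=n+3/2$ is not universal.
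\end{abstract}

The Smale horseshoe \cite{smale} organizes chaotic scattering in driven systems with one degree of freedom, and its stage of development is measured by a formal parameter $\alpha$ \cite{rueckerl}. When $\alpha$ is small, a large stable island typically survives inside the homoclinic tangle. Jung, Mej\'ia-Monasterio and Seligman \cite{jms} found numerically that such a system answers a short pulse with a periodic, exponentially decaying train of echoes. For the rotation period at the surface of the island they gave
\begin{equation}\label{old}
T=n+3/2 \qquad\mbox{for}\qquad \alpha=2^{-n},
\end{equation}
and they attributed the shorter period of the quantum echoes to tunneling into the island. A geometric argument for eq.~(\ref{old}) appears in \cite{selfpulsing}, where the relation is described as universal, and its ternary version was used to interpret a microwave experiment \cite{dembowski}. These works give no formula for the period, the strength or the decay rate of the quantum echoes. In this paper we obtain all three, with proof, for the model of \cite{jms} in the limit $\alpha\to0$. We also show that eq.~(\ref{old}) fails in this limit.

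Several of our tools have a long history. The classical part rests on the separatrix map \cite{zaslavskii,chirikov}, and it is known that the chaotic layer of a rapidly driven system is much wider than its tendrils \cite{chirikov,treschev}. Maps of this kind have been quantized formally, for the Kepler problem \cite{casati} and near a separatrix \cite{bubner,iomin}. Trading a rippled curve in phase space for a sum of smooth ones is the idea of replacement manifolds \cite{vanicek}, and the role of the quanta of the driving in tunneling across a separatrix is stressed in \cite{hanada}. What we add is the echo law itself, derived from the Schr\"odinger evolution with controlled errors through repeated passages by the saddle.

The model is
\begin{equation}\label{model}
H=\frac{p^2}{2}+A\,V(q)\sum_{j}\delta(t-j),\qquad
V(q)=\begin{cases}1+q^2/2, & q<0,\\ e^{-q}(q^2+q+1), & q\ge0.\end{cases}
\end{equation}
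The potential has a minimum at $q=0$, where $V'''$ jumps by $-4$, and a maximum $V(1)=3/e$ with $V''(1)=-1/e$. We put
\begin{equation}\label{constants}
v=(6/e-2)^{1/2},\qquad \lambda=(A/e)^{1/2},\qquad \mathcal T(E)=\sqrt e\,\ln\frac{C}{|E|}.
\end{equation}
Here $v$ is the speed at $q=0$ on the separatrix of the static potential $V$, and $\lambda$ is, to leading order, the instability exponent of the saddle per kick. The constant $C$ is such that the period in the static well is $\mathcal T(E)+o(1)$ as the energy $E$, counted from the top of the barrier, rises to zero. We shall also need the function $\beta$ of period one that equals $x^2(1-x)^2$ on $[0,1]$, and
\begin{equation}\label{Phi}
\Phi(x)=\beta(x)+\beta(x+\nu),\qquad \nu=\pi/\sqrt A .
\end{equation}

We call a \emph{turn} the part of a trajectory between two successive crossings of $q=0$ towards the right. The stage $\alpha=2^{-n}$ is the one at which the first tendril of one invariant manifold is just reached by the $n$-th tendril of the other \cite{selfpulsing}. Up to a bounded number of kicks, which will not matter, $n$ is thus the length of the shortest turn among trajectories that come from infinity, make one turn and leave. We take this as the definition of $n$.

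Our classical result is the following. \emph{As $A\to0$,}
\begin{equation}\label{n}
n=\frac1\lambda\ln\frac{C}{\Delta}+O\Big(\ln\frac1A\Big),\qquad \Delta=\frac{v^3A^{3/2}}{6}\max\Phi' .
\end{equation}
\emph{Moreover, let $\Gamma$ be any closed invariant curve in $q<1$ that surrounds the origin and meets $q=0$ exactly twice. Its rotation period satisfies}
\begin{equation}\label{twothirds}
T_\Gamma\le\big(\tfrac23+o(1)\big)\,n .
\end{equation}
If the surface of the island is such a curve, eq.~(\ref{old}) therefore fails already at leading order.

For the quantum problem we observe the system in the middle of each kick. One period is then described by
\begin{equation}\label{U}
U=e^{-iAV/2\hbar}\,e^{-ip^2/2\hbar}\,e^{-iAV/2\hbar},
\end{equation}
which is conjugate to the stroboscopic operator taken between kicks. A tendril is about one kick long and $A\Delta$ deep in energy, so its area is of order $A^{5/2}$. We let $A\to0$ at a fixed but arbitrary value of
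\begin{equation}\label{kappa}
\kappa=\frac{v^3A^{5/2}}{6\hbar}>0 .
\end{equation}
The driving exchanges energy in quanta $2\pi\hbar$. The incoming energy will exceed the top of the barrier by a fixed fraction $\eta\in(0,1)$ of a quantum. After giving up $m$ quanta the particle is on level $m$, which is trapped for $m\ge1$ and open for $m\le0$. The momenta $p_m>0$ of the open levels, and a time $T_m$ for every level, are defined by
\begin{equation}\label{levels}
\frac{p_m^2}{2}=\frac{3A}{e}+2\pi\hbar(\eta-m),\qquad
T_m=\frac1\lambda\ln\frac{CA}{2\pi\hbar\,|m-\eta|}.
\end{equation}
Our pulses last $\ell=A^{-s}$ kicks, with fixed $1/4<s<1/2$, which is short compared with $1/\lambda$ and $T_m$. Their profile $f\in L^2$, $\|f\|=1$, is arbitrary and may be Gaussian. We write
\begin{equation}\label{pulse}
G^\pm_m(q;q_0)=\frac{1}{\sqrt{p_0\ell}}\,f\Big(\pm\frac{q-q_0}{p_0\ell}\Big)\,e^{\pm ip_mq/\hbar},
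\end{equation}
and we start with $\psi_0=G_0^-(q;q_{\rm in})$ at $q_{\rm in}=\frac52\ln(1/A)$.

An \emph{itinerary} with $k\ge0$ turns is a sequence $\gamma=(m_1,\dots,m_k;m_{k+1})$ of $k$ trapped levels followed by an open one. With $m_0=0$ we assign to it an amplitude and an arrival time,
\begin{equation}\label{Bt}
B_\gamma=\prod_{i=0}^{k}b_{m_i-m_{i+1}},\qquad
t_\gamma=t_0+\sum_{i=1}^{k+1}T_{m_i},\qquad
b_l=\int_0^1e^{-i\kappa\Phi(x)-2\pi ilx}\,dx .
\end{equation}
Since $\Phi$ is twice continuously differentiable, $\sum_l|b_l|$ converges uniformly in $\nu$.

We can now state the main result. \emph{Fix any number $K$ of echoes. There are a time $t_0$ and real phases $\varphi_\gamma$, the latter unchanged by permutations of $m_1,\dots,m_k$, such that at the kick $J=\lfloor t_0+(K+\frac32)T_1\rfloor$}
\begin{equation}\label{main}
\lim_{A\to0}\Big\|\,\mathbf 1_{q>q_{\rm in}}\,U^J\psi_0-\sum_{\gamma:\,k\le K}B_\gamma\,e^{i\varphi_\gamma}\,G^+_{m_{k+1}}\big(q;\,q_{\rm in}+p_0(J-t_\gamma)\big)\Big\|=0 .
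\end{equation}
All norms are in $L^2$. The terms with $k=0$ are the direct scattering, and those with $k$ turns make up the $k$-th echo.

Let us first draw the consequences. Two terms are asymptotically orthogonal if their momenta differ, or if their arrival times differ by an amount of order $1/\lambda$ or more. Each echo is therefore a multiplet of sharp lines. For transcendental $\eta$ the product $\prod_i|m_i-\eta|$ determines the levels up to their order. In that case only permutations of one itinerary interfere, and the unspecified phases drop out of all line strengths.

In particular, the itineraries that stay on one level $m$ and leave on level $m'$ form a train. The symmetry $\Phi(-\nu-x)=\Phi(x)$ gives $|b_{-l}|=|b_l|$, so its $k$-th pulse has
\begin{equation}\label{train}
\mbox{arrival time}\ \ t_0+T_{m'}+kT_m,\qquad
\mbox{probability}\ \ |b_m|^2\,|b_{m-m'}|^2\,|b_0|^{2(k-1)} .
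\end{equation}
The train is strictly periodic, it keeps the shape of the incoming pulse, and it decays exactly exponentially, with $|b_0|<1$. For $m=1$ this holds for every $\eta$, because $T_1$ is the longest of the trapped periods and no other itinerary can share these lines. For small $\kappa$ and $l\ne0$ we have
\begin{equation}\label{small}
|b_l|=\frac{3\kappa\,|\cos\pi l\nu|}{(\pi l)^4}+O(\kappa^2),\qquad
1-|b_0|^2=18\kappa^2\sum_{l\ge1}\frac{\cos^2\pi l\nu}{(\pi l)^8}+O(\kappa^4).
\end{equation}
The trains then carry all but a fraction $O(\kappa^2)$ of any given echo. The one with $m=1$ dominates unless $\cos\pi\nu$ is small.

Comparing eqs.~(\ref{n}) and (\ref{levels}), we obtain the relation that replaces eq.~(\ref{old}) for quantum echoes:
\begin{equation}\label{new}
T_m=n-\frac1\lambda\ln\frac{m-\eta}{D}+O\Big(\ln\frac1A\Big),\qquad D=\frac{\kappa}{2\pi}\max\Phi' .
\end{equation}
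As we shall see, $D$ is the largest number of quanta that a classical particle can lose in one passage. Thus the echoes come faster than $n$ when their level cannot be reached classically in one passage. By eq.~(\ref{twothirds}) these levels still lie outside the curves $\Gamma$. A shortened period and an exponential decay therefore do not require tunneling into the island.

We begin the proofs with the classical map. Put $h=\sqrt A$ and $P=p/h$, and let each kick count as a time $h$. Momenta $P$ will stay bounded, and the constants in our estimates do not depend on $h$ or $\nu$. One step $(q,P)\mapsto(\bar q,\bar P)$ reads
\begin{equation}\label{map}
d\equiv\bar q-q=hP-\tfrac12h^2V'(q),\qquad \bar P=P-\tfrac12h\,[V'(q)+V'(\bar q)] .
\end{equation}
It nearly conserves the modified energy \cite{hairer}, which we take in the form
\begin{equation}\label{I}
I=\mu\Big(\frac{P^2}{2}-\frac{h^2V'^2}{8}\Big)+V-V(1)+\frac{h^2V'^2}{12}\equiv\frac{\mu P^2-W(q)}{2},\qquad \mu=1+\frac{h^2V''}{6}.
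\end{equation}
Indeed, the change of $P^2/2-h^2V'^2/8+V$ is the error of the trapezoidal rule for $\int_q^{\bar q}V'$. We write this error by the Euler--Maclaurin formula, with Bernoulli polynomials $\mathsf B_j$, and use $d/h=P-hV'(q)/2=\bar P+hV'(\bar q)/2$. This gives the identity
\begin{equation}\label{identity}
\bar I-I=\frac{d^3}{2}\int_0^1\mathsf B_2(t)\,V'''(q+td)\,dt
+\frac{h^2}{12}\Big\{\big[V'^2\big]_q^{\bar q}-d\,(V'V'')(q)-d\,(V'V'')(\bar q)\Big\}.
\end{equation}
The braces contain another trapezoidal error, which is $O(|d|^3)$ because $(V'V'')'$ is Lipschitz. Furthermore $\mathsf B_2$ is orthogonal to linear functions, and $\int_0^\theta\mathsf B_2=-\int_\theta^1\mathsf B_2=\mathsf B_3(\theta)/3$. Hence
\begin{equation}\label{jump}
\bar I-I=\begin{cases}O(h^2|d|^3) & \mbox{if the step does not cross $q=0$},\\[2pt]
\frac23|d|^3\,\mathsf B_3(\theta)+O(h^4) & \mbox{if it crosses after a fraction $\theta$ of its length}.\end{cases}
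\end{equation}

For a quadratic potential with $V''=c$ and extremum at $q_c$, $I$ is conserved exactly. The map is then the flow
\begin{equation}\label{flow}
\dot q=P,\qquad \dot P=-c\,(1-h^2c/4)(q-q_c)
\end{equation}
over a time $h+O(h^3)$. A passage through $q<0$ thus takes $\nu+O(h)$ kicks. If $I=O(h^2)$, then $|d|=hv+O(h^2)$ at both crossings. We have $\mathsf B_3(1-x)=-\mathsf B_3(x)$ and $\beta'=4\mathsf B_3$ on $[0,1]$, so the passage changes $I$ by
\begin{equation}\label{transfer}
-\tfrac16v^3h^3\,\Phi'(x)+O(h^4),
\end{equation}
where the phase $x$ is the fraction of the step that remains after the outward crossing. The symmetry of $\Phi$ shows that the leading term ranges over $[-\Delta,\Delta]$. For $l\neq0$ the Fourier coefficients of $\Phi$ are $-24(1+e^{2\pi il\nu})/(2\pi l)^4$, which yields eq.~(\ref{small}). Those with $l=1$ and $l=2$ never vanish together, so $\Delta\asymp h^3$.

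In $0<q<1$ the force points to the left. A trajectory reverses there at most once, and by eq.~(\ref{jump}) $I$ changes by only $O(h^4)$ during its stay. Equation~(\ref{I}) shows that $I<0$ at such a reversal and $I>0$ on a step across $q=1$. A trajectory that leaves $q<0$ with $|I|\gg h^4$ therefore escapes if $I>0$ and returns if $I<0$. The same holds backwards in time.

Next we need the duration of a turn. Let $w={\rm sgn}(q-1)\,[2V(1)-2V(q)]^{1/2}$. For $q>0$ this function is smooth, with $w'=\Lambda(w)>0$ and $\Lambda(0)=e^{-1/2}$, and $W=w^2(1+O(h^2))$. We factorize
\begin{equation}\label{XY}
2I=XY,\qquad X,Y=\mu^{1/2}P\pm{\rm sgn}(q-1)\,W^{1/2}.
\end{equation}
In the static potential ($h=0$) we have $\dot X=w'X$ and $\dot Y=-w'Y$. Correspondingly, one step changes $X$ by $hw'X$ and $Y$ by $-hw'Y$, up to $O(h^2|X|+h^2|Y|)$.

Follow a trajectory from $q=1/2$ to its closest approach to the saddle, that is, to the first step with $|X|\ge|Y|$. Let $E$ be the value of $I$ there, so that $|X|$ and $|Y|$ both equal $|2E|^{1/2}(1+O(h))$. On the way $\ln|Y|$ falls by $hw'+O(h^2)$ per step, and $w=-Y/2+O(|X|+h^2)$. Thus $\int dY/[Y\Lambda(-Y/2)]$ falls by $h(1+O(h+|X|))$ per step. As $Y$ decays geometrically, eq.~(\ref{jump}) gives $I=E+O(h^4|Y|^3)$, and the sum of $h|X|=2h|I/Y|$ is $O(|E|^{1/2}+h^4)$. The elapsed time is therefore
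\begin{equation}\label{half}
\tfrac12\sqrt e\,\ln\frac1{|E|}+{\rm const}+O\Big(|E|^{1/2}+h\ln\frac1{|E|}\Big).
\end{equation}
The same argument applies to the static motion, with the same constant and without the term in $h$. It applies for either sign of $E$ and, with another constant, from any fixed starting point $q>0$, $q\ne1$.

The way back is symmetric, and the rest of the turn follows the static separatrix up to $O(h+|E|)$. A turn with small $|E|$ thus lasts
\begin{equation}\label{turn}
\mathcal T(E)/h+O\big(\ln(1/|E|)+|E|^{1/2}/h\big)
\end{equation}
kicks. A turn that stays away from the saddle lasts $O(1/h)$ kicks.

We can now prove eq.~(\ref{n}). A trajectory from infinity enters with $I>0$. By eq.~(\ref{transfer}) its first turn has $|E|\le\Delta+O(h^4)$, and eq.~(\ref{turn}) gives the lower bound on $n$. For the upper bound, fix the phase of the first passage at the maximum of $\Phi'$. Let the value of $I$ before this passage run through $[\delta\Delta,2\delta\Delta]$, where $\delta$ is a large multiple of $h\ln(1/h)$. All these trajectories come from infinity and make a turn of length $\mathcal T(\Delta)/h+O(\ln(1/h))$. The interpolated time of the next outward crossing varies continuously, and by eq.~(\ref{turn}) it varies by more than one kick. For one of the trajectories the phase of the second passage is therefore at the minimum of $\Phi'$. This one regains the energy $\Delta$ up to $O(h^4)$ and escapes, which proves eq.~(\ref{n}). In particular $n=(3+o(1))\lambda^{-1}\ln(1/h)$.

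To prove eq.~(\ref{twothirds}), note that the map preserves the cyclic order on $\Gamma$. Every turn on $\Gamma$ therefore lasts $T_\Gamma$ kicks to within one. Suppose that $T_\Gamma\ge(2+\delta)\lambda^{-1}\ln(1/h)$ for some fixed $\delta>0$ and arbitrarily small $h$. By eq.~(\ref{turn}) all turns on $\Gamma$ have $|E|\le h^{2+\delta/2}$. Since $\Gamma$ is connected, all phases $x$ occur on it, and some passage separates two turns whose energies differ by at least $\Delta/2$. One of the two has $|E|\ge\Delta/2$, so that $hT_\Gamma=O(\ln(1/h))$, and the error in eq.~(\ref{turn}) is $O(\ln(1/h))$ for both. Their lengths then differ by at least
\begin{equation}
\frac{\Delta}{2\lambda\,h^{2+\delta/2}}-O\Big(\ln\frac1h\Big)\asymp h^{-\delta/2}.
\end{equation}
This contradiction proves eq.~(\ref{twothirds}).

We turn to the proof of eq.~(\ref{main}). Planck's constant for the pair $(q,P)$ is $\varepsilon=\hbar/h\asymp h^4$, and $\kappa=v^3h^4/6\varepsilon$. The levels are $E_m=(\eta-m)\Omega$ with $\Omega=2\pi\varepsilon/h\asymp h^3$, and $T_m=\mathcal T(E_m)/h$. The pulse lasts a time $\sigma=h\ell$, which is a power of $h$ with $h^{1/2}\ll\sigma\ll1$. The expression inside the norm in eq.~(\ref{main}) is bounded and linear in $f$, and the phases that we construct do not depend on $f$. We may therefore take $f$ smooth and of compact support, and we put $f_\sigma(\tau)=\sigma^{-1/2}f(\tau/\sigma)$. We shall follow $O(h^{-1}\ln(1/h))$ kicks. By unitarity, the errors made in successive steps at most add up.

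Our basic tool is an estimate for WKB states. Let $M$ be a linear symplectic map with $M_{12}\ne0$, and $\hat M$ its unitary operator. Let $S$ be real and smooth on an interval that supports $a\in H^2$, and suppose that $Q(q)=M_{11}q+M_{12}S'(q)$ has $Q'\neq0$ there. \emph{Then $\hat M(ae^{iS/\varepsilon})=\bar a\,e^{i\bar S/\varepsilon}+R$, where $\bar a(Q)=a\,|Q'|^{-1/2}$, the graph of $\bar S'$ is the image of the graph of $S'$, the function $\bar S$ does not depend on $a$, and}
\begin{equation}\label{lemma}
\|R\|\le\frac{\varepsilon|M_{12}|}{\min|Q'|}\big(\|a''\|+L\|a'\|+L^2\|a\|\big),\qquad
L=\max\Big(\Big|\frac{Q''}{Q'}\Big|,\Big|\frac{Q'''}{Q'}\Big|^{1/2}\Big).
\end{equation}

To see this, recall how $\hat M$ acts, up to a constant phase. One multiplies by $e^{iM_{11}q^2/2\varepsilon M_{12}}$, takes the Fourier transform at momentum $Q/M_{12}$, and multiplies by $e^{iM_{22}Q^2/2\varepsilon M_{12}}$. We thus have to transform $ae^{i\Theta/\varepsilon}$ with $\Theta'=Q/M_{12}$, and by complex conjugation we may assume $\Theta''>0$. Let this function evolve freely for a time $t>0$. At $y=q+t\Theta'$ the WKB solution has the phase $(\Theta+t\Theta'^2/2)/\varepsilon$ and the amplitude $a_t=a\rho^{-1/2}$, where $\rho=1+t\Theta''$. It never meets a caustic, and by Duhamel's formula its error is at most $\frac\varepsilon2\int_0^\infty\|\partial_y^2a_t\|\,dt$. Now
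\begin{equation}
\|\partial_y^2a_t\|=\Big\|\rho^{-2}\Big[a''-2a'\frac{\rho'}{\rho}+a\Big(\frac{5\rho'^2}{4\rho^2}-\frac{\rho''}{2\rho}\Big)\Big]\Big\|,
\end{equation}
with $|\rho'/\rho|\le L$ and $|\rho''/\rho|\le L^2$. Integration over $t$ gives the bound (\ref{lemma}). As $t\to\infty$ the free wave, stripped of the phase $y^2/2\varepsilon t$ and normalized as a function of $y/t$, tends in $L^2$ to the Fourier transform, up to a constant phase (\cite{reed}, Theorem IX.31). The WKB solution tends in the same way to $a\,\Theta''^{-1/2}e^{i(\Theta-q\Theta')/\varepsilon}$ at $y/t=\Theta'$. Restoring the last quadratic phase gives the assertion.

Before using this estimate we smooth the potential. We multiply $V-1-q^2/2$ by a smooth step that rises from $0$ to $1$ on $[0,h^2]$. This changes $V$ by $O(h^6)$ and $U$ by $O(h^3)$, which is negligible over our times. On $[0,h^2]$ we now have $V^{(j)}=O(h^{6-2j})$ for $j\ge3$. By eq.~(\ref{identity}), eq.~(\ref{jump}) remains true, with an error $O(h^4)$ on all steps that meet this interval.

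Fix a level $E=E_m$ and put $r=h^{7/5}$, so that $|E|\ll r^2$. In the region $q\ge-v/2$, $|q-1|\ge r/2$, the curve $I=E$ consists of the branches $P=\pm u(q)$, where $u^2=(2E+W)/\mu$. There
\begin{equation}\label{u}
u\asymp\min(1,|q-1|),\qquad uu'=-V'+O(h^2u),\qquad u^{(j)}=O(u^{1-j})\quad(j\le3),
\end{equation}
except that $u'''=O(h^{-2})$ on $[0,h^2]$. On each branch we define packets
\begin{equation}\label{packet}
\Psi_E[g]=u^{-1/2}\,g(\tau)\,e^{iS/\varepsilon},\qquad \frac{d\tau}{dq}=\frac1P,\qquad \frac{dS}{dq}=P ,
\end{equation}
whose norm is that of the envelope $g$. On the branches in $q<1$ we let $\tau$ and $S$ vanish at $q=0$. Our envelopes are supported in intervals of length $O(\sigma)$, on which $u$ is constant up to a factor $1+O(\sigma)$.

We claim that one kick acts as
\begin{equation}\label{step}
U\Psi_E[g]=e^{i\chi}\,\Psi_E\big[g(\tau-h)\,e^{-i\kappa\beta(\tau/h)\mathbf 1_{0<\tau<h}}\big]+R ,
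\end{equation}
where the exponential inside the bracket is absent in $q>1$. The real constant $\chi$ depends only on the level and on the position of the centre of the packet, and
\begin{equation}\label{steperror}
\|R\|\lesssim\frac{h\varepsilon}{u^2}\big(\|g''\|+h^{-1/2}\|g'\|+h^{-1}\|g\|\big)+h^3\|g'\|+h\sigma\|g\| .
\end{equation}
A term $h\|g\|$ must be added while the packet meets $[0,h^2]$.

There are three contributions. First, the half kicks multiply the state by a phase and are treated exactly. For the free flight between them we use eq.~(\ref{lemma}) with $M_{12}=h$ and $Q=\bar q$. By eq.~(\ref{u}), $Q'=1+O(h)$ and $L\lesssim u^{-1}h^{-1/2}$, which gives the first term of eq.~(\ref{steperror}). Second, Taylor expansion with eqs.~(\ref{map}) and (\ref{u}) shows that $\bar\tau=\tau(\bar q)$ obeys $\bar\tau=\tau+h+O(h^3)$ and $d\bar\tau/d\tau=1+O(h^2)$. The envelope is thus shifted by $h$, with an error $O(h^3\|g'\|+h^2\|g\|)$.

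Third, the new phase $\bar S$ belongs to the image of the branch rather than to the branch itself. Since $\bar I-E=\mu[\bar P^2-P(\bar q)^2]/2$, we have
\begin{equation}\label{mismatch}
\frac{d(\bar S-S)}{d\bar\tau}=P(\bar q)\,[\bar P-P(\bar q)]=(\bar I-E)\,(1+O(h^2)).
\end{equation}
Away from $q=0$ this is $O(h^5)$, so that $(\bar S-S)/\varepsilon$ is constant over the packet up to $O(h\sigma)$. The points that have just crossed $q=0$ are those with $0<\bar\tau<h$, and for them $\theta=1-\bar\tau/h+O(h)$. There eq.~(\ref{mismatch}) equals $-\frac16v^3h^3\beta'(\bar\tau/h)+O(h^4)$. Integrating and dividing by $\varepsilon$, we find the phase $-\kappa\beta(\bar\tau/h)+O(h)$. As $\beta(0)=\beta(1)=0$, the constants on the two sides of this interval agree up to $O(h)$. This proves the claim.

We shall use two kinds of envelopes. The plain ones have $\|g^{(j)}\|\lesssim\sigma^{-j}$ and are used down to $u\asymp r$. The modulated ones have $\|g^{(j)}\|\lesssim h^{-j}$ and occur only where $u\asymp1$. In both cases $\|R\|\lesssim h^{6/5}+h\sigma$, while the extra term $O(h)$ is needed for only $O(\sigma/h)$ kicks per crossing. The accumulated error is $O((h^{1/5}+\sigma)\ln(1/h))$, which tends to zero.

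Equation~(\ref{step}) does not cover the left turning point or the neighbourhood of the saddle. In both places we compare $U$ with the operator $U_0$ of a quadratic potential $V_0$. Telescoping the half kicks gives
\begin{equation}\label{compare}
\|U^j\psi-U_0^j\psi\|\le\frac h\varepsilon\sum_{i=0}^j\|(V-V_0)\,U_0^i\psi\| .
\end{equation}
The operator $U_0^i$ quantizes a linear map $M$ about the extremum of $V_0$. For $\psi=ae^{iS/\varepsilon}$ and any point $q_*$ we therefore have the exact moments
\begin{equation}\label{moments}
\|(q-q_*)^N\,U_0^i\psi\|=\big\|\big(Q_i-q_*-{\rm i}\varepsilon M_{12}\partial_q\big)^Na\big\| ,
\end{equation}
where $Q_i(q)$ is the position of the point $(q,S'(q))$ after $i$ steps.

Consider first the passage through $q<0$. Choose $\tau_0$ so that $\tau=\pm\tau_0$ lies near $q=1/2$. Let $\Psi_m^{\rm in}$ and $\Psi_m^{\rm out}$ be the packets on level $m$ with envelopes $f_\sigma(\tau+\tau_0)$ on the branch $P<0$ and $f_\sigma(\tau-\tau_0)$ on the branch $P>0$. Moving a centre by $O(h)$ changes such a packet by $O(h/\sigma)$, so we may round all times to whole kicks. Iterating eq.~(\ref{step}), we carry $\Psi_m^{\rm in}$ to $q\approx-v/4$. Its envelope acquires the factor $e^{-i\kappa\beta(\tau/h)}$ for $\tau>0$, and so is modulated in the above sense. The Fourier series of this factor converges absolutely, and it suffices to follow one harmonic $e^{2\pi il\tau/h}$ at a time.

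Take $V_0=1+q^2/2$, and let $j$ kicks bring the centre back to $q\approx-v/4$ with $P>0$. In eq.~(\ref{moments}) let $q_*$ be the position of the centre. Then $Q_i-q_*=O(\sigma)$, and $\varepsilon\partial_q$ costs a factor $O(h^3)$, so the moments are $O(\sigma^N)$ for every $N$. Since $V=V_0$ for $q\le0$, we have $|V-V_0|\lesssim|q-q_*|^N$ for $N\ge2$. For large $N$, eq.~(\ref{compare}) is therefore $o(1)$. We now apply eq.~(\ref{lemma}) to $U_0^j$. Here $|Q'|\asymp1$ and $L=O(1)$, and the error is $O(\varepsilon/h^2)$.

The curve $I=E$ is invariant under the flow (\ref{flow}), and $\tau$ is the time of that flow. The envelope is thus shifted by $jh+O(h^2)$ along the ellipse. Half the ellipse takes the time $\pi+O(h^2)$, so in the variable $\tau$ of the outgoing branch the harmonic becomes $e^{2\pi il(\tau/h+\nu)}+O(h)$. The second crossing contributes another factor $e^{-i\kappa\beta(\tau/h)}$. None of the constant phases depends on $l$, and summing the harmonics we arrive at
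\begin{equation}\label{rippled}
e^{i\chi_m}\,\Psi_{E_m}\big[f_\sigma(\tau-\tau_0)\,e^{-i\kappa\Phi(\tau/h)}\big]+o(1).
\end{equation}
Near $\tau_0$ we have $\partial S/\partial E=\tau+O(h^2)$, while the energy derivatives of $\tau$, $u$ and $\partial S/\partial E$ are bounded. As $\Omega/\varepsilon=2\pi/h$, multiplication by $e^{2\pi il\tau/h}$ turns $\Psi_m^{\rm out}$ into $\Psi_{m-l}^{\rm out}+o(1)$. For any fixed cutoff $l_0$ the passage therefore acts as
\begin{equation}\label{inner}
\Psi_m^{\rm in}\ \longmapsto\ e^{i\chi_m}\sum_{|m-m'|\le l_0}b_{m-m'}\,\Psi_{m'}^{\rm out},
\end{equation}
with an error of at most $\sum_{|l|>l_0}|b_l|+o(1)$.

Consider next the saddle. We iterate eq.~(\ref{step}) until the centre of a plain packet has come within the distance $r$ of $q=1$, and we take $V_0=V(1)-(q-1)^2/2e$. On the support of the packet, which has length $O(\sigma r)$, the functions $u$ belonging to $V$ and $V_0$ differ by $O(r^2)$. Apart from a constant phase, we may thus exchange the two kinds of packets at the cost $O(\sigma r^3/\varepsilon+r)=o(1)$. Let $j$ kicks of $U_0$ bring the centre back to the distance $r$. This happens on the same side if $E<0$, and on the other side if $E>0$.

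During this stage $|Y|$ falls from order $r$ to order $|E|/r$, so that $|M_{12}|\lesssim r^2/h^3$. For all $i\le j$ the function $Q_i-1$ and its derivatives with respect to $\tau$ are $O(r)$. A derivative $\partial_q$ costs $O(1/\sigma r)$, and hence $\varepsilon M_{12}\partial_q$ costs $O(rh/\sigma)$. Equation~(\ref{moments}) with $q_*=1$ and $N=3$ gives $O(r^3)$. Since $|V-V_0|\lesssim|q-1|^3$, eq.~(\ref{compare}) is
\begin{equation}
O\big(r^3\varepsilon^{-1}\ln(1/h)\big)=O\big(h^{1/5}\ln(1/h)\big).
\end{equation}
In eq.~(\ref{lemma}) for $U_0^j$, $Q'$ is the ratio of the final and initial momenta, so $|Q'|\asymp1$ and $L=O(1/r)$. The error is
\begin{equation}
O\Big(\varepsilon\,\frac{r^2}{h^3}\,\frac1{\sigma^2r^2}\Big)=O\Big(\frac h{\sigma^2}\Big)=o(1).
\end{equation}
The packet therefore leaves the saddle on the same level and with the same envelope. We change back to $V$ and continue with eq.~(\ref{step}).

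All these stages take the same time as the static motion at energy $E$, up to $O(h)$. Indeed, for $|q-1|\ge r$ the speed $u$ differs from the static one by a factor $1+O(h^2)$. Inside, $\ln|Y|$ falls at the rate $e^{-1/2}+O(h^2)$ for $V_0$ and at the rate $e^{-1/2}+O(|q-1|)$ for the static motion. The end values of $Y$ agree up to a factor $1+O(r)$, so the two times differ by $O(r)$.

By the static version of eq.~(\ref{half}), a packet $\Psi_m^{\rm out}$ with $m\ge1$ thus becomes $\Psi_m^{\rm in}$, up to a phase. Together with the next passage through $q<0$ this takes $T_m+O(1)$ kicks. If $m\le0$, the packet reaches $q_{\rm in}$ after $T_m+O(1)$ kicks plus a time that does not depend on $m$. For $q\ge q_{\rm in}-1$ the potential and its derivatives are $O(h^5\ln^2h)$. There the packets (\ref{packet}) agree with the pulses (\ref{pulse}) up to a phase and $o(1)$, and they move with the speed $p_0(1+O(h^3))$. In the same way $\psi_0$ is carried over the barrier into $\Psi_0^{\rm in}$.

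It remains to put the pieces together. We fix $l_0$ and apply eq.~(\ref{inner}) at each passage. Only finitely many levels and passages occur before the kick $J$. An itinerary receives the amplitude $B_\gamma$, and it reaches $q_{\rm in}$ at $t_\gamma+O(1)$, where $t_0$ collects the common times. The uncertainty $O(1)$ is negligible against $\ell$. The phase and the number of kicks of each stage depend only on its level, so their totals are unchanged by permutations of $m_1,\dots,m_k$.

As $T_m=T_1+O(1/\lambda)$, the itineraries with $k\le K$ are far beyond $q_{\rm in}$ at the kick $J$. The others are either supported in $q<q_{\rm in}$, or are in one of the quadratic stages, where eq.~(\ref{moments}) makes their weight in $q>q_{\rm in}$ vanish. Letting first $h\to0$ and then $l_0\to\infty$, we obtain eq.~(\ref{main}).

The mechanism can be compared with the data of \cite{jms}, although these lie outside the limit that we have treated. For $A=0.967$, $\hbar=0.01$ and $|p_{\rm in}|=1.48$ we have $\eta\approx0.45$ and $E_1\approx-0.036$. At this depth one should use the period of the static well rather than its logarithmic approximation. A quadrature by hand gives about $8.7$ kicks. The quantum period reported in \cite{jms} is $8.6$ with an error of 5\%, whereas eq.~(\ref{old}) gives $10.5$. This suggests that those echoes, too, arise from the loss of a single quantum, but we have not proved it.

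We have obtained the positions, shapes and strengths of the quantum echoes of a weakly developed horseshoe, for any fixed ratio of tendril area to $\hbar$ and any fixed number of echoes. The results are asymptotic and do not contradict the numerical success of eq.~(\ref{old}) at moderate $n$. They say nothing about the algebraic tail of the classical decay, and we have not needed or shown that invariant curves exist. For the inverse problem, eq.~(\ref{new}) gives the correction that must be applied before a quantum period is read as a development stage. The most direct test would be to vary the incoming energy. This leaves the horseshoe unchanged, while by eq.~(\ref{levels}) the period of the leading train must grow as $-\lambda^{-1}\ln(1-\eta)$.

\end{document}
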